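\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}{\noindent{\it Proof\/}: }{\hfill$\Box$\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\def\K{\mathbb K}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{\bf Leonard pairs and the Newton basis;\\ a short route to the $TD$-$D$ and $LB$-$UB$ canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be any field. A Leonard pair over $\K$ consists of two linear transformations, each diagonal in a basis that makes the other irreducible tridiagonal. Terwilliger determined when a tridiagonal and a diagonal matrix form a Leonard pair, did the same for a lower and an upper bidiagonal matrix, and obtained the corresponding canonical forms. We give a short self-contained proof of these theorems, including the classification by parameter arrays on which they rest. We write one transformation as an operator on polynomials, and use an identity for Newton polynomials to decide, row by row, whether its matrix is tridiagonal. The last row gives the equation for the split sequence, and the other rows give the recurrence for the dual eigenvalues. The argument is the same for all fields and all families of Leonard pairs.
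\end{abstract}

\section{Introduction}

We first describe the objects to be classified. Fix a field $\K$ and an integer $d\geq 0$. All matrices are $d+1$ by $d+1$ over $\K$, with rows and columns numbered $0,\ldots,d$. A matrix $M$ is {\it tridiagonal} if $M_{ij}=0$ for $|i-j|>1$, and {\it irreducible tridiagonal} if in addition $M_{ij}\neq0$ for $|i-j|=1$. It is {\it lower bidiagonal} if $M_{ij}=0$ unless $i-j\in\{0,1\}$, and {\it upper bidiagonal} if its transpose $M^t$ is lower bidiagonal. We write $(A,A^*)\cong(B,B^*)$, and call these pairs {\it isomorphic}, if $B=S^{-1}AS$ and $B^*=S^{-1}A^*S$ for some invertible $S$. The star is only a label.

\begin{definition}\label{def:lp}\rm \cite{LS}
Matrices $A,A^*$ form a {\it Leonard pair} if both of the following hold.
\begin{enumerate}
\item In some basis of $\K^{d+1}$, $A$ is diagonal and $A^*$ is irreducible tridiagonal.
\item In some basis of $\K^{d+1}$, $A^*$ is diagonal and $A$ is irreducible tridiagonal.
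\end{enumerate}
The diagonal of $A$ in a basis as in (i) is an {\it eigenvalue sequence} of the pair. The diagonal of $A^*$ in a basis as in (ii) is a {\it dual eigenvalue sequence}.
\end{definition}

\noindent Below, $\theta,\theta^*$ stand for sequences in $\K$ indexed by $0,\ldots,d$, and $\varphi,\phi$ for sequences indexed by $1,\ldots,d$. A bar reverses a sequence, so $\bar\theta_i=\theta_{d-i}$ and $\bar\varphi_i=\varphi_{d-i+1}$. When $\theta_0\neq\theta_d$ we put
\[
\sigma_n=\sum_{h=0}^{n-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d}\qquad(0\leq n\leq d).
\]
Replacing $\theta$ by $\bar\theta$ does not change $\sigma$.

\begin{definition}\rm \cite[Section 10]{TDD}
We call $p=(\theta,\theta^*;\varphi,\phi)$ a {\it parameter array} if it satisfies:
\begin{description}
\item[\rm(PA1)] the $\theta_i$ are distinct, and so are the $\theta^*_i$;
\item[\rm(PA2)] the $\varphi_n$ and $\phi_n$ are nonzero;
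\item[\rm(PA3)] $\varphi_n=\phi_1\sigma_n+(\theta^*_n-\theta^*_0)(\theta_{n-1}-\theta_d)$ for $1\leq n\leq d$;
\item[\rm(PA4)] $\phi_n=\varphi_1\sigma_n+(\theta^*_n-\theta^*_0)(\theta_{d-n+1}-\theta_0)$ for $1\leq n\leq d$;
\item[\rm(PA5)] the ratios $\dfrac{\theta_{h-2}-\theta_{h+1}}{\theta_{h-1}-\theta_h}$ and $\dfrac{\theta^*_{h-2}-\theta^*_{h+1}}{\theta^*_{h-1}-\theta^*_h}$ $(2\leq h\leq d-1)$ all have the same value.
\end{description}
\end{definition}

\noindent Let $L(\theta)$ be the lower bidiagonal matrix with diagonal $\theta$ and all subdiagonal entries $1$. Let $U(\theta^*,\varphi)$ be the upper bidiagonal matrix with diagonal $\theta^*$ and $(i-1,i)$-entry $\varphi_i$. For a parameter array $p$ put $p^L=L(\theta)$, $p^U=U(\theta^*,\varphi)$, $p^D=\diag(\theta^*)$, and let $p^T$ be the tridiagonal matrix with
\begin{gather*}
p^T_{ii}=\theta_i+\frac{\varphi_i}{\theta^*_i-\theta^*_{i-1}}+\frac{\varphi_{i+1}}{\theta^*_i-\theta^*_{i+1}},\\
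p^T_{i-1,i}=\varphi_i\frac{\prod_{h=0}^{i-2}(\theta^*_{i-1}-\theta^*_h)}{\prod_{h=0}^{i-1}(\theta^*_i-\theta^*_h)},\qquad
p^T_{i,i-1}=\phi_i\frac{\prod_{h=i+1}^{d}(\theta^*_i-\theta^*_h)}{\prod_{h=i}^{d}(\theta^*_{i-1}-\theta^*_h)}.
\end{gather*}
Here and later, terms containing $\varphi_0$ or $\varphi_{d+1}$ are to be omitted.

\medskip
\noindent In \cite{TDD} Terwilliger showed that $(p^L,p^U)$ and $(p^T,p^D)$ are canonical forms for Leonard pairs. He also showed that, up to conjugation by diagonal matrices, they are the only Leonard pairs of their respective shapes \cite[Theorems 17.1, 25.1]{TDD}. These are the results we prove; see Theorems \ref{thm:lbub}, \ref{thm:lbubcan}, \ref{thm:tdd}, \ref{thm:tddcan}.

\medskip
\noindent Here is some history. The arguments of \cite{TDD} take two things as given: the entries of $p^T$, computed in \cite{24}, and the classification \cite[Theorem 1.9]{LS}. The latter carries most of the difficulty. It is a linear algebraic form of Leonard's theorem \cite{Leo}, \cite[p.~260]{BI}. The simplest proof of it that we know is Terwilliger's second proof \cite[Sections 3--17]{Notes}. That proof evaluates the cubic tridiagonal relations in a split basis, establishes a separate ``wrap-around'' result, and uses closed forms for recurrent sequences, which depend on a division into cases. Hanson \cite{Han} gave other criteria for the tridiagonal-diagonal shape, using an Askey--Wilson relation.

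\medskip
\noindent Our proof replaces those three parts of \cite{Notes} by Lemma \ref{lem:key} and Proposition \ref{prop:rows}. We model $A$ as multiplication by the variable on functions on $\{\theta_0,\ldots,\theta_d\}$, and $A^*$ as a matrix $N$ that acts bidiagonally on the Newton polynomials. After a common factor is removed, row $i$ of $N$ becomes a sequence $y$, and the two difference quotients at $\theta_i$ become sequences $s^+,s^-$. The row is tridiagonal exactly when $y$ is a combination of $s^+$ and $s^-$. In an interior row, $s^+$ and $s^-$ span all solutions of a linear recurrence that start at $0$, and this gives (PA5). In the last row only $s^-$ is available and $s^-=\sigma$, which gives (PA3). Each step is an equivalence, so one computation serves for both necessity and existence. The same model yields the entries of $p^T$.

\medskip
\noindent No outside result is used in the proofs, but several ingredients are borrowed. Sections 2 and 3 are standard material from \cite{LS,TDD}, in matrix language. Lemma \ref{lem:leonard} is a version of the ``three-fourths'' principle in \cite[Section 4]{Notes}. The proof of Lemma \ref{lem:rec} is the opening step of Terwilliger's derivation of the tridiagonal relations \cite[Section 12]{LS}, and Lemma \ref{lem:sym} expresses the symmetry of his two-variable polynomial \cite[Section 14]{Notes}. Sums like our $s^\pm$, and identities of the type (\ref{eq:shift}), occur in his work on double lowering operators \cite{DL}. Operators that are bidiagonal on a Newton basis are studied in \cite{PA,VS,VZ2}, and difference operators on an unknown grid in \cite{VZ1}. Our contribution is the row-by-row argument and the proof that it makes possible.

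\section{The eigenvalue sequences}

We start with conjugation by diagonal matrices.

\begin{lemma}\label{lem:diag}
\begin{enumerate}
\item Let $M,M'$ be tridiagonal, with $M$ irreducible. Then $M'$ is conjugate to $M$ by a diagonal matrix if and only if they have the same diagonal and the same products $M_{i,i-1}M_{i-1,i}=M'_{i,i-1}M'_{i-1,i}$.
\item Let $A$ be lower bidiagonal with diagonal $\theta$, and $A^*$ upper bidiagonal with diagonal $\theta^*$. If the products $\varphi_i=A_{i,i-1}A^*_{i-1,i}$ are nonzero, then $(A,A^*)\cong(L(\theta),U(\theta^*,\varphi))$.
\item Let $X$ be diagonal with distinct diagonal entries. Then $(M,X)\cong(M',X)$ if and only if $M'$ is conjugate to $M$ by a diagonal matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by a diagonal matrix fixes the diagonal, multiplies the subdiagonal entries by arbitrary nonzero scalars, and divides the superdiagonal entries by the same scalars. This gives (i) and (ii). For (iii), only diagonal matrices commute with $X$.
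\end{proof}

\noindent By (i), if $A,A^*$ satisfy either condition of Definition \ref{def:lp} then
\begin{equation}\label{eq:tr}
(A,A^*)\cong(A^t,A^{*t}).
\end{equation}

\noindent Let $A,A^*$ be a Leonard pair. An eigenvector of an irreducible tridiagonal matrix is determined by its eigenvalue and its coordinate $0$. So each of $A,A^*$ has $d+1$ distinct eigenvalues. Call two distinct eigenvalues of $A$ {\it adjacent} if the corresponding entry of $A^*$ in an eigenbasis of $A$ is nonzero. By Definition \ref{def:lp}(i) this relation is symmetric and its graph is a path. The eigenvalue sequences are the traversals $\theta,\bar\theta$ of this path. The same applies to the dual eigenvalue sequences.

\begin{lemma}\label{lem:order}
Let $A,A^*$ be a Leonard pair with $A$ upper triangular and $A^*_{ij}=0$ for $i-j>1$. Then the diagonal of $A$ is an eigenvalue sequence, and $A^*_{i,i-1}\neq0$ for $1\leq i\leq d$.
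\end{lemma}
\begin{proof}
The span $V_r$ of the coordinate vectors $0,\ldots,r$ is the sum of the eigenspaces of $A$ for $A_{00},\ldots,A_{rr}$. Since $A^*V_r\subseteq V_{r+1}$ for $r<d$, only consecutive diagonal entries of $A$ can be adjacent. The path has $d$ edges, so all consecutive entries are adjacent. In particular $A^*V_r\not\subseteq V_r$ for $r<d$, which means $A^*_{r+1,r}\neq0$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $A,A^*$ be a Leonard pair.
\begin{enumerate}
\item If $A$ is lower and $A^*$ is upper bidiagonal, then their diagonals are an eigenvalue sequence and a dual eigenvalue sequence, and $A_{i,i-1}A^*_{i-1,i}\neq0$ for $1\leq i\leq d$.
\item If $A$ is tridiagonal and $A^*$ is diagonal, then the diagonal of $A^*$ is a dual eigenvalue sequence.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:order} to $(A^*,A)$. For (i) apply it also to $(A^t,A^{*t})$, using (\ref{eq:tr}).
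\end{proof}

\section{The split sequences}

Given $\theta$, define the Newton polynomials
\[
\tau_n=\prod_{h=0}^{n-1}(\lambda-\theta_h),\qquad \eta_n=\prod_{h=0}^{n-1}(\lambda-\theta_{d-h})\qquad(0\leq n\leq d+1).
\]

\begin{lemma}\label{lem:split}
Let $A,A^*$ be a Leonard pair with eigenvalue sequence $\theta$ and dual eigenvalue sequence $\theta^*$. There is a unique $\varphi$ with $(A,A^*)\cong(L(\theta),U(\theta^*,\varphi))$. Its terms are nonzero.
\end{lemma}
\begin{proof}
Take a basis $v_0,\ldots,v_d$ with $A^*v_i=\theta^*_iv_i$, and put $u_n=\tau_n(A)v_0$. As $A$ is irreducible tridiagonal in this basis, $\Span(u_0,\ldots,u_n)=\Span(v_0,\ldots,v_n)$ for $n\leq d$. So $u_0,\ldots,u_d$ is a basis in which $A^*$ is upper triangular with diagonal $\theta^*$. Also $A$ is represented by $L(\theta)$, since $u_{d+1}=0$. Hence $W_n=\Span(u_n,\ldots,u_d)$ is the sum of the eigenspaces of $A$ for $\theta_n,\ldots,\theta_d$. Therefore $A^*W_n\subseteq W_{n-1}$ for $n\geq1$, and $A^*$ is upper bidiagonal in the new basis. The $\varphi_n$ are nonzero by Corollary \ref{cor:order}(i). Any basis giving such a representation starts with a multiple of $v_0$, so it is a multiple of $u_0,\ldots,u_d$. This gives uniqueness.
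\end{proof}

\begin{definition}\rm
We call $\varphi$ the {\it split sequence} of $A,A^*$ for $\theta,\theta^*$. If $\phi$ is the split sequence for $\bar\theta,\theta^*$, we call $(\theta,\theta^*;\varphi,\phi)$ an {\it array of} $A,A^*$.
\end{definition}

\noindent Thus a Leonard pair has one array for each choice of $\theta$ and $\theta^*$. This makes four arrays if $d\geq1$ and one if $d=0$. Isomorphic pairs have the same arrays, and two pairs with a common array are isomorphic.

\begin{lemma}\label{lem:rel}
If $(\theta,\theta^*;\varphi,\phi)$ is an array of $A,A^*$, then $(\bar\theta,\theta^*;\phi,\varphi)$ is an array of $A,A^*$, and $(\theta^*,\theta;\varphi,\bar\phi)$ is an array of $A^*,A$.
\end{lemma}
\begin{proof}
The first claim holds by definition. By (\ref{eq:tr}), $(A^*,A)\cong(U(\theta^*,\varphi)^t,L(\theta)^t)$, so by Lemma \ref{lem:diag}(ii) the split sequence of $A^*,A$ for $\theta^*,\theta$ is $\varphi$. Also $(A^*,A)\cong(U(\theta^*,\phi),L(\bar\theta))$. Reversing the order of the basis and using Lemma \ref{lem:diag}(ii), we see that the split sequence of $A^*,A$ for $\bar\theta^*,\theta$ is $\bar\phi$.
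\end{proof}

\section{The Newton basis and the matrix $N$}

In this section $\theta,\theta^*$ satisfy (PA1) and $\varphi$ is arbitrary. We identify a polynomial $f$ with the column vector $(f(\theta_0),\ldots,f(\theta_d))^t$. Every vector comes from a unique polynomial of degree at most $d$, and $\tau_0,\ldots,\tau_d$ is a basis of $\K^{d+1}$.

\begin{definition}\rm
The matrices $H,N$ {\it attached to} $(\theta,\theta^*,\varphi)$ are given by $H=\diag(\theta)$ and
\begin{equation}\label{eq:N}
N\tau_n=\theta^*_n\tau_n+\varphi_n\tau_{n-1}\qquad(0\leq n\leq d).
\end{equation}
\end{definition}

\noindent The matrix $H$ is multiplication by $\lambda$, and $\tau_{d+1}$ is the zero vector. So the basis $\tau_0,\ldots,\tau_d$ shows
\begin{equation}\label{eq:HN}
(H,N)\cong(L(\theta),U(\theta^*,\varphi)).
\end{equation}
Since $\tau_0=1$, each row of $N$ has sum $\theta^*_0$.

\begin{lemma}\label{lem:entries}
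Suppose $N$ is tridiagonal. Then there are scalars $\psi_1,\ldots,\psi_d$ with
\begin{equation}\label{eq:eta}
N\eta_n=\theta^*_n\eta_n+\psi_n\eta_{n-1}\qquad(1\leq n\leq d).
\end{equation}
For $d\geq1$ we have
\begin{equation}\label{eq:psi1}
\psi_1=\varphi_1-(\theta^*_1-\theta^*_0)(\theta_0-\theta_d).
\end{equation}
The entries of $N$ are
\begin{gather*}
N_{ii}=\theta^*_i+\frac{\varphi_i}{\theta_i-\theta_{i-1}}+\frac{\varphi_{i+1}}{\theta_i-\theta_{i+1}},\\
N_{i-1,i}=\varphi_i\frac{\tau_{i-1}(\theta_{i-1})}{\tau_i(\theta_i)},\qquad
N_{i,i-1}=\psi_{d-i+1}\frac{\eta_{d-i}(\theta_i)}{\eta_{d-i+1}(\theta_{i-1})}.
\end{gather*}
\end{lemma}
\begin{proof}
By (\ref{eq:N}), $N\eta_n-\theta^*_n\eta_n$ has degree at most $n-1$. Since $N$ is tridiagonal, it vanishes at the $n-1$ roots of $\eta_{n-1}$. This gives (\ref{eq:eta}). Applying $N$ to $\eta_1=\tau_1+(\theta_0-\theta_d)\tau_0$ gives (\ref{eq:psi1}).

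Coordinate $i-1$ of (\ref{eq:N}) with $n=i$ gives $N_{i-1,i}$. Coordinate $i$ of (\ref{eq:eta}) with $n=d-i+1$ gives $N_{i,i-1}$. Finally, coordinate $i$ of (\ref{eq:N}) with $n=i$ reads
\[
N_{ii}\tau_i(\theta_i)+N_{i,i+1}\tau_i(\theta_{i+1})=\theta^*_i\tau_i(\theta_i)+\varphi_i\tau_{i-1}(\theta_i).
\]
The second term is $\varphi_{i+1}\tau_i(\theta_i)/(\theta_{i+1}-\theta_i)$, and is absent if $i=d$. Divide by $\tau_i(\theta_i)$.
\end{proof}

\begin{lemma}\label{lem:leonard}
The pair $H,N$ is a Leonard pair if and only if $N$ is irreducible tridiagonal. In this case $(\theta,\theta^*;\varphi,\psi)$ is an array of $H,N$.
\end{lemma}
\begin{proof}
Suppose $H,N$ is a Leonard pair. By (\ref{eq:HN}) and Corollary \ref{cor:order}(i), $\theta$ is an eigenvalue sequence and $\theta^*$ is a dual eigenvalue sequence. So $N$ is irreducible tridiagonal. In the basis $\eta_0,\ldots,\eta_d$ the pair is represented by $L(\bar\theta),U(\theta^*,\psi)$, and the last claim follows.

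Conversely, suppose $N$ is irreducible tridiagonal. By (\ref{eq:N}) and (PA1), $N$ has a monic eigenpolynomial of degree $n$ and eigenvalue $\theta^*_n$ for $0\leq n\leq d$. In this eigenbasis $N$ is represented by $X=\diag(\theta^*)$, and $H$ by a matrix $M$ with $M_{n+1,n}=1$ and $M_{ij}=0$ for $i-j>1$. By (\ref{eq:tr}), $(M,X)\cong(M^t,X)$. By Lemma \ref{lem:diag}(iii), $M$ and $M^t$ have their zeros in the same places. So $M$ is irreducible tridiagonal.
\end{proof}

\section{Recurrent sequences}

\begin{definition}\rm
Let $\beta\in\K$. A sequence $x$ is {\it $\beta$-recurrent} if $x_{h-1}-\beta x_h+x_{h+1}$ does not depend on $h$. Equivalently, $x_{h-2}-x_{h+1}=(\beta+1)(x_{h-1}-x_h)$ whenever these terms exist.
\end{definition}

\noindent Under (PA1), condition (PA5) says that $\theta$ and $\theta^*$ are $\beta$-recurrent for a common $\beta$. For $m\geq2$ the $\beta$-recurrent sequences $x_0,\ldots,x_m$ form a vector space with coordinates $x_0,x_1,x_2$. It contains the constant sequences and is closed under reversal.

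\begin{lemma}\label{lem:rec}
An eigenvalue sequence $\theta$ of a Leonard pair $A,A^*$ is $\beta$-recurrent for some $\beta$.
\end{lemma}
\begin{proof}
We may assume $d\geq3$. Let $\theta^*$ be a dual eigenvalue sequence. By interpolation there is a polynomial $g$ of degree at most $d$ with
\[
g(\theta^*_i)-g(\theta^*_{i-1})=\theta^*_i\theta^*_{i-1}(\theta^*_i-\theta^*_{i-1})\qquad(1\leq i\leq d).
\]
Comparing entries in a basis as in Definition \ref{def:lp}(ii), we get
\[
g(A^*)A-Ag(A^*)=A^*(A^*A-AA^*)A^*.
\]
Now pass to a basis in which $A=\diag(\theta)$ and $A^*$ is irreducible tridiagonal. The right side is a product of three tridiagonal matrices. If $g$ had degree $t>3$, the $(t,0)$-entry would be zero on the right and nonzero on the left. So $g$ has degree at most $3$; let $c$ be its coefficient of $\lambda^3$. Compare the $(h+1,h-2)$-entries and cancel $A^*_{h+1,h}A^*_{h,h-1}A^*_{h-1,h-2}$ to get
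\[
c\,(\theta_{h-2}-\theta_{h+1})=\theta_{h-1}-\theta_h\qquad(2\leq h\leq d-1).
\]
Thus $c\neq0$, and $\beta=c^{-1}-1$ works.
\end{proof}

\noindent For the rest of this section, let $\theta_0,\ldots,\theta_d$ be any $\beta$-recurrent sequence of distinct scalars. Extend it to all integer indices so that, for some $\gamma\in\K$,
\begin{equation}\label{eq:gamma}
\theta_{h-1}+\theta_{h+1}=\beta\theta_h+\gamma\qquad(h\in\mathbb Z).
\end{equation}
The new terms need not be distinct.

\begin{lemma}\label{lem:sym}
The product $(\theta_{j-1}-\theta_k)(\theta_{j+1}-\theta_k)$ is symmetric in $j,k\in\mathbb Z$.
\end{lemma}
\begin{proof}
Put $\rho_j=\theta_j^2-\theta_{j-1}\theta_{j+1}-\gamma\theta_j$. By (\ref{eq:gamma}),
\[
\rho_{j+1}-\rho_j=\theta_{j+1}(\theta_{j-1}+\theta_{j+1}-\gamma)-\theta_j(\theta_j+\theta_{j+2}-\gamma)=0.
\]
So the product equals $\theta_j^2-\beta\theta_j\theta_k+\theta_k^2-\gamma(\theta_j+\theta_k)-\rho_0$.
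\end{proof}

\noindent The next identity is the main tool.

\begin{lemma}\label{lem:key}
Fix $1\leq i\leq d$ and $\varepsilon=\pm1$, and define
\[
s_n=s^\varepsilon_n=\sum_{h=0}^{n-1}\frac{\theta_{i+\varepsilon h}-\theta_h}{\theta_i-\theta_0}\qquad(n\geq0).
\]
Then $s$ is $\beta$-recurrent, $s_0=0$, $s_1=1$, and
\begin{equation}\label{eq:key}
\tau_n(\theta_{i+\varepsilon})-\tau_n(\theta_i)=(\theta_{i+\varepsilon}-\theta_i)\,s_n\,\tau_{n-1}(\theta_i)\qquad(1\leq n\leq d).
\end{equation}
\end{lemma}
\begin{proof}
Put $a_h=\theta_{i+\varepsilon h}$. Call a sequence $x$ {\it homogeneous} if $x_{h-1}+x_{h+1}=\beta x_h$. Shifts and reversals of $\theta$ satisfy (\ref{eq:gamma}), so the difference of any two of them is homogeneous. In particular $s_{n+1}-s_n$ is homogeneous, and hence $s$ is $\beta$-recurrent.

Fix $n\geq1$ and consider the homogeneous sequence
\[
x_h=(a_0-\theta_{n-1})(a_{h+1}-\theta_{n-h})-(a_1-\theta_n)(a_h-\theta_{n-1-h}).
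\]
Clearly $x_0=0$. Also $x_1=0$, by Lemma \ref{lem:sym} with $j=i+\varepsilon$ and $k=n-1$. So every $x_h$ is zero. Summing over $0\leq h\leq n-1$ and dividing by $\theta_i-\theta_0$ gives
\begin{equation}\label{eq:shift}
(a_0-\theta_{n-1})(s_{n+1}-1)=(a_1-\theta_n)s_n.
\end{equation}
Now (\ref{eq:key}) is clear for $n=1$. If it holds for some $n<d$, then by (\ref{eq:shift}),
\begin{align*}
\tau_{n+1}(a_1)-\tau_{n+1}(a_0)
&=(a_1-\theta_n)\bigl(\tau_n(a_1)-\tau_n(a_0)\bigr)+(a_1-a_0)\tau_n(a_0)\\
&=(a_1-a_0)\bigl((a_1-\theta_n)s_n+a_0-\theta_{n-1}\bigr)\tau_{n-1}(a_0)\\
&=(a_1-a_0)\,s_{n+1}\,\tau_n(a_0).
\end{align*}
This completes the induction.
\end{proof}

\begin{example}\rm
In characteristic zero take $\theta_h=h$, so that $\beta=2$ and $\tau_n$ is a falling factorial. Then $s^+_n=n$ and $s^-_n=n(i-n+1)/i$, and (\ref{eq:key}) gives the forward and backward differences of $\tau_n$.
\end{example}

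\section{How to recognize when $N$ is tridiagonal}

\begin{proposition}\label{prop:rows}
Let $d\geq1$, assume {\rm(PA1)}, and let $\theta$ be $\beta$-recurrent. Let $\varphi$ be arbitrary and let $N$ be attached to $(\theta,\theta^*,\varphi)$. Put $\vartheta_0=0$ and
\[
\vartheta_n=\varphi_n-(\theta^*_n-\theta^*_0)(\theta_{n-1}-\theta_d)\qquad(1\leq n\leq d).
\]
Then $N$ is tridiagonal if and only if $\vartheta=\vartheta_1\sigma$ and $\theta^*$ is $\beta$-recurrent.
\end{proposition}
\begin{proof}
Call row $i$ {\it good} if $N_{ij}=0$ for $|i-j|>1$. The row has sum $\theta^*_0$, so it is good if and only if there are scalars $c_\varepsilon$ such that
\begin{equation}\label{eq:good}
(Nf)(\theta_i)-\theta^*_0f(\theta_i)=\sum_\varepsilon c_\varepsilon\bigl(f(\theta_{i+\varepsilon})-f(\theta_i)\bigr)
\end{equation}
for all $f$. The sum is over those $\varepsilon=\pm1$ with $0\leq i+\varepsilon\leq d$. Both sides vanish for $f=\tau_0$, so it suffices to test $f=\tau_n$ for $1\leq n\leq d$. By (\ref{eq:N}) the left side is then $y_n\tau_{n-1}(\theta_i)$, where
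\[
y_n=(\theta^*_n-\theta^*_0)(\theta_i-\theta_d)+\vartheta_n\qquad(0\leq n\leq d).
\]
Row $0$ is always good: both sides of (\ref{eq:good}) vanish for $n\geq2$, and the equation for $n=1$ can be solved for $c_{+1}$.

Let $i\geq1$. By Lemma \ref{lem:key} the right side of (\ref{eq:good}) is
\[
\sum_\varepsilon c_\varepsilon(\theta_{i+\varepsilon}-\theta_i)\,s^\varepsilon_n\,\tau_{n-1}(\theta_i).
\]
The common factor $\tau_{n-1}(\theta_i)$ is nonzero exactly when $n\leq i+1$, and $y_0=s^\varepsilon_0=0$. So row $i$ is good if and only if $y$ is a linear combination of the available $s^\varepsilon$ on the range $0\leq n\leq\min(i+1,d)$.

For $i=d$ we have $y=\vartheta$, and the only available sequence is $s^-=\sigma$. So row $d$ is good if and only if $\vartheta=\vartheta_1\sigma$. Assume this holds. Then $\vartheta$ is $\beta$-recurrent by Lemma \ref{lem:key}.

For $1\leq i\leq d-1$ both $s^+$ and $s^-$ are available. We have $s^+_1=s^-_1=1$, and $s^+_2\neq s^-_2$ because $\theta_{i+1}\neq\theta_{i-1}$. So they span the two-dimensional space of $\beta$-recurrent sequences $x_0,\ldots,x_{i+1}$ with $x_0=0$. Thus row $i$ is good if and only if $y_0,\ldots,y_{i+1}$ is $\beta$-recurrent. Since $\theta_i\neq\theta_d$, this holds if and only if $\theta^*_0,\ldots,\theta^*_{i+1}$ is $\beta$-recurrent. The result follows.
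\end{proof}

\section{The classification}

\begin{theorem}\label{thm:class}
A sequence $p=(\theta,\theta^*;\varphi,\phi)$ is an array of some Leonard pair if and only if it is a parameter array. In this case the Leonard pairs with array $p$ are the pairs isomorphic to $(p^L,p^U)$.
\end{theorem}
\begin{proof}
The case $d=0$ is trivial, so let $d\geq1$. In either direction (PA1) holds; let $H,N$ be attached to $(\theta,\theta^*,\varphi)$.

Suppose $p$ is an array of a Leonard pair. Then (PA2) holds by Lemma \ref{lem:split}, and the pair is isomorphic to $(H,N)$. By Lemma \ref{lem:leonard}, $N$ is tridiagonal and $\psi=\phi$. Lemma \ref{lem:rec} and Proposition \ref{prop:rows} give (PA5) and $\vartheta=\vartheta_1\sigma$. By (\ref{eq:psi1}) we have $\vartheta_1=\phi_1$, so (PA3) holds. Condition (PA4) is (PA3) for the array $(\bar\theta,\theta^*;\phi,\varphi)$.

Conversely, suppose $p$ is a parameter array. By (PA3), (PA5) and Proposition \ref{prop:rows}, $N$ is tridiagonal. Take $\psi$ from Lemma \ref{lem:entries}, and reverse the order of the rows and columns of $N$. The result is tridiagonal, and by (\ref{eq:eta}) it is attached to $(\bar\theta,\theta^*,\psi)$. So Proposition \ref{prop:rows} gives a scalar $c$ with
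\[
\psi_n=c\,\sigma_n+(\theta^*_n-\theta^*_0)(\theta_{d-n+1}-\theta_0)\qquad(1\leq n\leq d).
\]
Comparing the case $n=1$ with (\ref{eq:psi1}) gives $c=\varphi_1$. Hence $\psi=\phi$ by (PA4). By (PA2) and Lemma \ref{lem:entries}, $N$ is irreducible. By Lemma \ref{lem:leonard}, $H,N$ is a Leonard pair with array $p$.

The last claim follows from Lemma \ref{lem:split}.
\end{proof}

\section{The $LB$-$UB$ canonical form}

\begin{theorem}\label{thm:lbub}
Let $A$ be lower bidiagonal and $A^*$ upper bidiagonal. The following are equivalent.
\begin{enumerate}
\item $A,A^*$ is a Leonard pair.
\item Some parameter array $p=(\theta,\theta^*;\varphi,\phi)$ satisfies
\[
A_{ii}=\theta_i,\quad A^*_{ii}=\theta^*_i\quad(0\leq i\leq d),\qquad A_{i,i-1}A^*_{i-1,i}=\varphi_i\quad(1\leq i\leq d).
\]
\end{enumerate}
When these hold, $p$ is unique. It is the array of $A,A^*$ whose eigenvalue sequence and dual eigenvalue sequence are the diagonals of $A$ and $A^*$.
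\end{theorem}
\begin{proof}
Assume (i). By Corollary \ref{cor:order}(i) and Lemma \ref{lem:diag}(ii), the pair has an array satisfying the displayed equations. It is a parameter array by Theorem \ref{thm:class}. Assume (ii). Then $(A,A^*)\cong(p^L,p^U)$ by Lemma \ref{lem:diag}(ii), so $A,A^*$ is a Leonard pair with array $p$ by Theorem \ref{thm:class}. An array of a given pair is determined by $\theta$ and $\theta^*$, so $p$ is unique.
\end{proof}

\begin{definition}\rm
A Leonard pair $A,A^*$ is in {\it $LB$-$UB$ canonical form} if $A$ is lower bidiagonal with all subdiagonal entries $1$, and $A^*$ is upper bidiagonal.
\end{definition}

\begin{theorem}\label{thm:lbubcan}
The map $p\mapsto(p^L,p^U)$ is a bijection from the parameter arrays onto the Leonard pairs in $LB$-$UB$ canonical form. The canonical forms isomorphic to a given Leonard pair are the images of its arrays. There are four of them if $d\geq1$, and one if $d=0$.
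\end{theorem}
\begin{proof}
The first claim is the case $A_{i,i-1}=1$ of Theorem \ref{thm:lbub}. The rest follows from the last sentence of Theorem \ref{thm:class}.
\end{proof}

\section{The $TD$-$D$ canonical form}

\begin{lemma}\label{lem:T}
For a parameter array $p$ we have $(p^T,p^D)\cong(p^L,p^U)$, and each row of $p^T$ has sum $\theta_0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:class} and Lemma \ref{lem:rel}, $p^U,p^L$ is a Leonard pair with array $(\theta^*,\theta;\varphi,\bar\phi)$. Let $H,N$ be attached to $(\theta^*,\theta,\varphi)$. Then $(H,N)\cong(p^U,p^L)$, $H=p^D$, and $N$ has row sums $\theta_0$. By Lemma \ref{lem:leonard}, $N$ is tridiagonal and $\psi=\bar\phi$. Now Lemma \ref{lem:entries}, with $\theta$ and $\theta^*$ exchanged, says that $N=p^T$.
\end{proof}

\begin{theorem}\label{thm:tdd}
Let $A$ be tridiagonal and $A^*$ diagonal. The following are equivalent.
\begin{enumerate}
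\item $A,A^*$ is a Leonard pair.
\item Some parameter array $p=(\theta,\theta^*;\varphi,\phi)$ satisfies
\begin{gather*}
A_{ii}=p^T_{ii},\qquad A^*_{ii}=\theta^*_i\qquad(0\leq i\leq d),\\
A_{i,i-1}A_{i-1,i}=p^T_{i,i-1}\,p^T_{i-1,i}\qquad(1\leq i\leq d).
\end{gather*}
\end{enumerate}
When these hold, the set $R$ of parameter arrays satisfying {\rm(ii)} is the set of arrays of $A,A^*$ whose dual eigenvalue sequence is the diagonal of $A^*$. If $p\in R$, then $R$ consists of $p$ and $(\bar\theta,\theta^*;\phi,\varphi)$.
\end{theorem}
\begin{proof}
Let $p$ be a parameter array with $p^D=A^*$. By Lemma \ref{lem:diag}(i),(iii), the equations in (ii) hold if and only if $(A,A^*)\cong(p^T,p^D)$. By Lemma \ref{lem:T} and Theorem \ref{thm:class}, this holds if and only if $A,A^*$ is a Leonard pair with array $p$. So (ii) implies (i), and $R$ is as described.

If (i) holds, the diagonal of $A^*$ is a dual eigenvalue sequence by Corollary \ref{cor:order}(ii). So $R$ contains one array for each of the eigenvalue sequences $\theta,\bar\theta$. This gives (ii) and the last claim.
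\end{proof}

\begin{definition}\rm
A Leonard pair $A,A^*$ is in {\it $TD$-$D$ canonical form} if $A$ is tridiagonal, $A^*$ is diagonal, and the rows of $A$ have a common sum which is the first term of an eigenvalue sequence.
\end{definition}

\begin{theorem}\label{thm:tddcan}
The map $p\mapsto(p^T,p^D)$ is a bijection from the parameter arrays onto the Leonard pairs in $TD$-$D$ canonical form. The canonical forms isomorphic to a given Leonard pair are the images of its arrays. There are four of them if $d\geq1$, and one if $d=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:T} and Theorem \ref{thm:class}, $(p^T,p^D)$ is a Leonard pair in canonical form, and it is isomorphic to a given Leonard pair exactly when $p$ is an array of that pair.

Let $A,A^*$ be in canonical form. Exactly one $p\in R$ has $\theta_0$ equal to the row sum of $A$, and no other parameter array can map to $(A,A^*)$. For this $p$ we have $A^*=p^D$ and $A=S^{-1}p^TS$ with $S$ diagonal. The all-ones vector $\mathbf 1$ spans the $\theta_0$-eigenspace of both $A$ and $p^T$. So $S\mathbf 1$ is a multiple of $\mathbf 1$. Hence $S$ is scalar and $A=p^T$.
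\end{proof}

\noindent The canonical forms are also stated in \cite{TDD} for Leonard systems. A Leonard system amounts to a Leonard pair with a choice of $\theta$ and $\theta^*$, and so has a single array $p$. Its canonical forms are further required to satisfy $A^*_{00}=\theta^*_0$, and to have $\theta_0$ as the entry $A_{00}$ (for $LB$-$UB$) or as the row sum of $A$ (for $TD$-$D$). These requirements select $p$ from the arrays of the pair. So by Theorems \ref{thm:lbubcan} and \ref{thm:tddcan}, a Leonard system has exactly one canonical form of each kind, given by $(p^L,p^U)$ and $(p^T,p^D)$.

\section{A direction for further research}

Tridiagonal pairs generalize Leonard pairs by allowing eigenspaces of higher dimension.

\begin{problem}\rm
Find a version of Proposition \ref{prop:rows} for vector-valued polynomials, and determine whether it shortens the classification of sharp tridiagonal pairs \cite{INT}.
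\end{problem}

\end{document}
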